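# Landau Level Mixing and the Fractional Quantum Hall Gap at Arbitrarily Large System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of Landau level mixing on the fractional quantum Hall spectrum is bounded rigorously, with all Landau levels retained and with constants independent of the number of electrons. We treat a class of smooth finite-range repulsions on the sphere. If the projected Hamiltonian has a stable gap, then mixing of small strength $\lambda$ changes every low-lying excitation energy by a fraction at most $C\lambda^{1-\eta}$, for any $\eta>0$. Using recent estimates for the $V_1$ pseudopotential, we verify the stability condition at $\nu=1/3$ for short-range potentials. This gives a uniform fractional quantum Hall gap for an unprojected Schrödinger operator with a local pair potential. The constants are not explicit, and the Coulomb interaction is not covered.

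---

The gap of a fractional quantum Hall liquid is produced by the repulsion between electrons, and it is usually computed after projecting that repulsion onto the lowest Landau level (LLL). The projection is exact when the ratio $\lambda$ of interaction energy to cyclotron energy tends to zero at a fixed number $N$ of electrons. A sample, however, has fixed $\lambda$ and very large $N$. The discarded terms are then extensive while the cyclotron gap is not, so ordinary perturbation theory does not guarantee that the gap survives.

Melik-Alaverdian and Bonesteel [1], following exact diagonalizations by Yoshioka [2], estimated the reduction of the gap with partially projected composite fermion states of 30 electrons. They found it to be small at realistic layer thickness. They omitted mixing in the bulk of the liquid, expecting it to cancel in the energy difference. Later work includes fixed-phase Monte Carlo [3], effective Hamiltonians at first order in $\lambda$ [4], and further diagonalizations [5]. These methods do not provide error bounds uniform in $N$.

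On the rigorous side, Seiringer and Yngvason derived Haldane's pseudopotentials from short-range potentials at fixed $N$ [6]. Two recent OpenAI preprints prove a uniform gap for the $V_1$ pseudopotential [7] and its stability under projected one-body potentials [8]. These results and related ones [9] concern a single band. The usual stability method [10,11] rests on Lieb–Robinson bounds. For continuum fermions these have required an ultraviolet cutoff [12], except for a recent result in one dimension [13].

Here we remove the projection. We show that a local excitation of a gapped ground state spreads within a light cone that does not depend on $\lambda$. This is only a statement about vectors, but Uhlmann's theorem converts it into the operator bounds that the stability method needs. To our knowledge the outcome is the first proof of a uniform fractional quantum Hall gap for a local pair potential with no Landau level cutoff.

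The electrons are spin polarized and move on Haldane's sphere [14], with unit magnetic length, a large number $Q$ of flux quanta, and radius $\sqrt{Q/2}$. The kinetic energy $k=(\boldsymbol\pi^2-1)/2$ has eigenvalues $\varepsilon_n=n+n(n+1)/Q$, with projectors $P_n$ of rank $Q+2n+1$. Modes with $n\ge1$ are called excited. We write $\hat b$ for the second quantization of $b$, and $K=\hat k$. The number operator $\mathcal N=\mathcal N_0+\mathcal N_+$ has an LLL part and an excited part.

Let $u\ge0$ be a nonzero smooth even function vanishing beyond $d_0$. Put $u_z(x)=u(d(x,z))$, where $d$ is geodesic distance, and $\rho_z=\hat u_z$. The pair potential is $v(x,y)=\int u_z(x)u_z(y)\,dz$, and in units of the interaction energy

$$H=\frac K\lambda+V,\qquad V=\sum_{i<j}v(x_i,x_j)=\frac12\int\rho_z^2\,dz-\frac{v(0)}2\,\mathcal N, \tag{1}$$

where $v(0)=v(x,x)$. The LLL projection of $V$ is $V_0$.

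Constants implied by $\lesssim$ may depend on $u$, on the constants in condition (S) below, and on free exponents such as $p,q,s,\eta$. They never depend on $Q$, $\lambda$, positions or cutoffs. A $C$ in an exponent is absolute. We write $O(R^{-\infty})$ for $\lesssim R^{-q}$ with every $q$, and $\langle d\rangle=1+d$.

To describe locality near a point $x$, let $L_x$ be the angular momentum about the axis through $x$, $\mathbf w$ the corresponding rotation field, and $\varrho$ the chord distance from $x$. Then

$$\Lambda_x=\boldsymbol\pi^2+\tfrac Q2-L_x=(\boldsymbol\pi-\tfrac12\mathbf w)^2+\tfrac12\varrho^2-\tfrac14|\mathbf w|^2 .$$

Since $|\mathbf w|\le\varrho$, this is a magnetic oscillator, and it commutes with $k$. The joint eigenfunctions $e_\alpha$, with $\alpha=(n,m)$ and $0\le m\le Q+2n$, have eigenvalues $\Lambda_\alpha=1+2\varepsilon_n-n+m$. At most $r^2$ of these are $\le r$. Put $\kappa_\alpha=1+\varepsilon_n$. The standard elliptic, Agmon and Combes–Thomas estimates [15] read

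$$\begin{gathered}\|\Lambda_x^pf\|\asymp\sum_{i+j\le2p}\|\varrho^i\boldsymbol\pi^jf\|\asymp\|\varrho^{2p}f\|+\|(1+k)^pf\|,\\ \|e^{d(x,\cdot)}e_\alpha\|\lesssim e^{C\sqrt{\Lambda_\alpha}},\qquad \|e^{td(x,\cdot)}P_ne^{-td(x,\cdot)}\|\lesssim1\ \text{ for }|t|\le c(1+\varepsilon_n)^{-1/2}.\end{gathered}\tag{2}$$

They are uniform in $Q$ because the curvature and field are bounded and the levels are at least one apart. With $d=d(x,y)$, the first gives

$$\|\Lambda_y^p\Lambda_x^{-p}\|\lesssim\langle d\rangle^{2p},\qquad\|\Lambda_y^{-p}\Lambda_x^{-p}\|\lesssim\langle d\rangle^{-2p}.\tag{3}$$

A *probe* at $z$ is a differential operator with uniformly smooth coefficients supported within a bounded distance of $z$. If $b$ is a probe of order $j$, then $\Lambda_z^pb\Lambda_z^q$ is also a probe. In the basis centered at $z$ we therefore have

$$\|\Lambda_z^p\,b\,e_\alpha\|\lesssim\kappa_\alpha^{p+q+j}\Lambda_\alpha^{-q}.\tag{4}$$

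For a bounded Fock-space operator, let $\Gamma(A;f)=\|[A,a(f)]\|+\|[A,a^\dagger(f)]\|$, with anticommutators if $A$ is odd. Set

$$\|A\|_{x,p}=\|A\|+\sum_\alpha\Lambda_\alpha^p\,\Gamma(A;e_\alpha).$$

We call $A$ *local at $x$ of size $\sigma$* if $\|A\|_{x,p}\le C_p\sigma$ for all $p$. An *interaction of size $\sigma$* is an integral $F=\int F_z\,dz$ of number-conserving operators local at $z$ of size $\sigma$.

The stability condition concerns only the projected problem, along a sequence of pairs $N\le Q$.

**(S)** There are $\gamma\in(0,1]$, a bounded $\mu$, and an $N$-electron ground state $\Omega_0$ of $V_0$, with energy $E_0$, such that on the LLL Fock space

$$G_0\equiv V_0-E_0+\mu(N-\mathcal N_0)\ge\gamma\,(1-|\Omega_0\rangle\langle\Omega_0|).$$

Moreover, $\pm F\le CG_0$ for every Hermitian LLL interaction of size one with $F_z\Omega_0=0$ for all $z$. Here $C$ depends on the $C_p$ but not on $Q$.

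Let $E(N')$ be the lowest energy of $H$ with $N'$ electrons. Let $\Delta_{L,j}(\lambda)$ be the $j$th $N$-electron level of angular momentum $L$, measured from $E(N)$, and let $\Delta_{L,j}(0)$ be the same quantity for $V_0$. The quasielectron–quasihole gap estimated in Ref. [1] is the lowest level at $L=N$.

**Theorem 1.** *Assume (S) and let $0<\eta<1$. There are $\lambda_0>0$ and $C$, independent of system size, such that for $0<\lambda\le\lambda_0$ the $N$-electron ground state of $H$ is unique, $E(N+1)+E(N-1)-2E(N)\ge\gamma$, and*

$$(1-C\lambda^{1-\eta})\min\Big\{\Delta_{L,j}(0),\frac1{2\lambda}\Big\}\le\Delta_{L,j}(\lambda)\le(1+C\lambda^{1-\eta})\,\Delta_{L,j}(0).\tag{5}$$

**Theorem 2.** *There is an absolute $d_*>0$ such that (S) holds for $Q=3(N-1)$ and all large $N$ whenever $d_0\le d_*$. For $0<\lambda\le\lambda_0(u)$ the $N$-electron gap of $H$ is then at least $V_1/30$, where $V_1$ is the first pseudopotential of $v$.*

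We begin with rules for handling local operators. Let $\mathcal A_r$ be the algebra of the modes with $\Lambda_\alpha\le r$. Taking the expectation in the vacuum of one mode is the map

$$A\mapsto a_\alpha a_\alpha^\dagger Aa_\alpha a_\alpha^\dagger\pm a_\alpha^\dagger Aa_\alpha,$$

where the sign is the parity of $A$. It moves $A$ by at most $2\Gamma(A;e_\alpha)$ and increases no seminorm. Hence $A$ is within $2r^{-p}\|A\|_{x,p}$ of $\mathcal A_r$. Conversely, $\|A\|_{x,p}\le5r^{p+2}\|A\|$ on $\mathcal A_r$. A local operator is thus a sum of pieces in $\mathcal A_{2^j}$ whose norms decay faster than any power of $2^{-j}$.

Suppose $T$ is local at $z$ of size $\sigma$ and $B$ is even. Removing from $B$ the modes of each piece of $T$ gives, in the basis at $z$,

$$\|[B,T]\|\lesssim\sigma\sum_\alpha\Lambda_\alpha^{-p}\,\Gamma(B;e_\alpha).\tag{6}$$

Products of operators local at $x$ are local, by the Leibniz rule. If even operators $A,B$ of size one are local at $x,y$, then (3) and (6) give $\|[A,B]\|=O(\langle d\rangle^{-\infty})$, while $\|[A,B]\|_{x,p}$ grows at most polynomially in $d$. Taking geometric means shows that $[A,B]$ is local at $x$ of size $\langle d\rangle^{-q}$ for every $q$.

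For a probe $b$ of order $j$ at $z$,

$$\|[\hat b,A]\|_{x,p}\lesssim\langle d(x,z)\rangle^{-2q}\|A\|_{x,p+q+j+C},\qquad\|[K,A]\|_{x,p}\lesssim\|A\|_{x,p+C}.\tag{7}$$

Indeed, for $A\in\mathcal A_r$ only the terms of $\hat b$ with a leg in $\mathcal A_r$ contribute. They form at most $2r^2$ operators $a^\dagger(f)a_\alpha$ or their adjoints, with $\|\Lambda_x^pf\|\lesssim\langle d\rangle^{-2q}r^{p+q+j}$ by (2). The same argument applies to $K$, and summing over pieces gives (7).

Next let $\partial_tU=S(t)U$, where $S(t)$ is an anti-Hermitian interaction of size $\sigma(t)$ and $\int\sigma\,dt\lesssim1$. We claim that conjugation by $U$ or $U^\dagger$ preserves locality. Take an even $A$ of size one at $x$, put $B=UAU^\dagger$, and let $c_z=\sup\{\Gamma(B;f):\|\Lambda_z^qf\|\le1\}$ with $q\ge2$. The operator $[S_z,a(f)]$ is local at $z$ of size $\sigma\|\Lambda_z^{-q}f\|$. The Jacobi identity and (6) therefore give

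$$\Gamma(B(t);f)\le\Gamma(A;f)+C\int_0^tds\,\sigma(s)\int dz\,\|\Lambda_z^{-q}f\|\,c_z(s).$$

By (3) and Gronwall's inequality, $c_z\lesssim\langle d(x,z)\rangle^{-2q}$. Inserting this with $f=e_\alpha$ gives $\Gamma(B;e_\alpha)\lesssim\Lambda_\alpha^{2-q}$. Running the flow backward treats $U^\dagger$. Integrating $U^\dagger[A,S]U$ now shows that

$$U^\dagger AU-A\ \text{ is local of size }\textstyle\int\sigma\,dt.\tag{8}$$

By (7), this also holds for the unbounded operator $A=\rho_x$.

We also need a light cone for dynamics whose cutoff grows with distance. Fix $x$ and a large $D$, put $D_z=D+d(x,z)$, and let $1\le\ell_z\le D_z^\delta$. Let $\Pi_z$ project onto $1+k\le\ell_z$, let $1_z$ be the indicator of the ball of radius $\max(1,d_0)$ about $z$, and set $g_z=\Pi_z1_z$. By (2), $\|\Lambda_z^pg_z\|\lesssim\ell_z^{p+1}$, so $g_z$ has trace norm $\lesssim\ell_z^4$.

Consider $H'=\hat h+\int\Phi_z\,dz$, where $h$ is any real function of $k$. Define $\Gamma_z(B)$ as the supremum of $\Gamma(B;e^{i\tau h}g_zf)$ over real $\tau$ and $\|f\|\le1$. Suppose that for even $B$, and for $a^\sharp=a$ or $a^\dagger$,

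$$\|[B,[\Phi_z,a^\sharp(f)]]\|\lesssim\ell_z^4\,\|g_z^\dagger f\|\,\Gamma_z(B).\tag{9}$$

This holds for $\Phi_z=\frac12\rho_z'^2$, where $\rho_z'$ is the second quantization of $u_z'=\Pi_zu_z\Pi_z$. To see it, expand $\rho_z'$ in the singular vectors of $g_zu_z^{1/2}$, which gives $\|\rho_z'\|\lesssim\ell_z^4$ and $\|[B,\rho_z']\|\lesssim\ell_z^4\Gamma_z(B)$.

We claim that there is an absolute $\delta>0$ for which $B(t)=e^{itH'}Ae^{-itH'}$ satisfies

$$\Gamma(B(t);e_\alpha)\lesssim D^C(D^3/\Lambda_\alpha)^p\tag{10}$$

whenever $A\in\mathcal A_r$ is even, $\|A\|\le1$, and $r,|t|\le D^\delta$. The constants do not depend on $h$. In the interaction picture, (9) gives for $t\ge0$

$$\Gamma(B(t);f)\le\sup_\tau\Gamma(A;e^{i\tau h}f)+C\int_0^tds\int dz\,\ell_z^4\sup_\tau\|g_z^\dagger e^{i\tau h}f\|\,\Gamma_z(B(s)).\tag{11}$$

Choosing $f$ as in the definition of $\Gamma_y$ closes this inequality. By (2) its kernel is $\lesssim D_y^{C\delta}\exp[-c\,d(y,z)D_y^{-\delta/2}]$. Compare $\Gamma_y(B(t))$ with

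$$\phi_y(t)=\exp\big[3\sqrt D-(2-tD^{-\delta})\sqrt{D_y}\,\big].$$

Since $|\sqrt{D_z}-\sqrt{D_y}|\le d(y,z)/\sqrt{D_y}$, the kernel applied to $\phi$ is $\lesssim D_y^{C\delta}\phi_y$. On the other hand $\partial_t\phi_y\ge D_y^{1/2-\delta}\phi_y$. Initially $\Gamma_y(A)\lesssim r^2e^{C\sqrt r-d(x,y)}$, while $\phi_y(0)\ge e^{\sqrt D-1-d(x,y)}$. So $\phi$ is a supersolution for small $\delta$ and large $D$, and

$$\Gamma_y(B(t))\le\min\{4,e^{3\sqrt D-\sqrt{D_y}}\}.$$

Inserting this in (11), together with $\|g_z^\dagger e_\alpha\|\lesssim D_z^{3p+1}\Lambda_\alpha^{-p}$, proves (10).

For $\ell_z=1$, the operator $\frac12\int\rho_z'^2\,dz$ equals $V_0$ up to a multiple of $\mathcal N_0$. By (10), the evolution $\tau_t$ generated by $G_+=G_0+\mathcal N_+$ therefore preserves locality, with seminorms growing polynomially in $t$.

We can now extend (S) to operators that involve excited modes. Let $\mathbb E$ be the expectation in the vacuum of all excited modes. Suppose $X$ is a Hermitian interaction of size $\sigma$, that each $\mathbb EX_z$ has size $\sigma_0$, and that $\Omega_0$ is an eigenvector of $X$. Then for every $\omega>0$

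$$\pm\big(X-\langle\Omega_0|X|\Omega_0\rangle\big)\lesssim(\sigma_0+\sigma^2/\omega)\,G_0+(\sigma+\omega)\,\mathcal N_+ .\tag{12}$$

To prove this, we first regroup $X$, as in Ref. [16], so that each term annihilates $\Omega_0$. Subtract from each $X_z$ its expectation. Take a real even Schwartz function $f_0$ of integral one with Fourier support in $(-\gamma,\gamma)$. Let $f_1$ be the odd, rapidly decaying function whose derivative is $f_0$ minus the Dirac delta. The maps $\bar A=\int f_0\,\tau_t(A)\,dt$ and $I(A)=\int f_1\,\tau_t(A)\,dt$ preserve locality, and

$$\bar A\,\Omega_0=\langle A\rangle\Omega_0,\qquad A-\bar A=i[G_+,I(A)].\tag{13}$$

Because $G_0=\bar G_0$, it is an integral of local LLL terms that annihilate $\Omega_0$. Also $\mathcal N_+$ is a multiple of $\int\rho_z^+dz$, where $\rho_z^+\ge0$ is the second quantization of $(1-P_0)u_z(1-P_0)$. Hence $G_+=\int G_z\,dz$ with $G_z\Omega_0=0$.

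The operators $\bar X_z+i[G_z,I(X)]$ integrate to $X$, and each annihilates $\Omega_0$ because $I(X)\Omega_0=0$. They retain the sizes $\sigma$ and $\sigma_0$, since $\mathbb E$ commutes with $\tau_t$ and with multiplication by LLL operators, and $\mathbb E[\rho_z^+,\cdot\,]=0$. We may therefore assume $X_z\Omega_0=0$.

Let $\mathbb E_j$ be the vacuum expectation over the excited modes with $\Lambda_\alpha>2^j$ in the basis at $z$, so that $\mathbb E_0=\mathbb E$. Write

$$X_z=\mathbb EX_z+\sum_{j\ge1}Y_j,\qquad Y_j=(\mathbb E_j-\mathbb E_{j-1})X_z .$$

Each $Y_j$ annihilates $\Omega_0$, has $\mathbb EY_j=0$, and is local of size $\sigma2^{-qj}$ for every $q$. Let $\nu_j$ count the electrons in the excited modes with $\Lambda_\alpha\le2^j$, and let $p_j$ project onto $\nu_j=0$. Then $p_jY_jp_j=0$, $p_jY_j^2p_j\le\mathbb E(Y_j^2)$ and $1-p_j\le\nu_j$. The Schwarz inequality gives

$$\pm Y_j\le(\|Y_j\|+\omega8^{-j})\,\nu_j+\omega^{-1}8^j\,\mathbb E(Y_j^2).$$

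By Schur's lemma, $\int\nu_j\,dz\le2\pi4^j\mathcal N_+$. Applying (S) to $\mathbb EX_z$ and to $\sum_j8^j\mathbb E(Y_j^2)$ proves (12).

We turn to the full Hamiltonian. Restrict to $\mathcal N\le Q+1$, take $\lambda\le1$ with $\lambda|\mu|\le\frac12$, and put $G=H-E(N)+\mu(N-\mathcal N)$. Assume provisionally that

$$G\ge\tfrac\gamma2\,(1-|\Omega\rangle\langle\Omega|)\tag{14}$$

at this and all smaller $\lambda$, where $\Omega$ is the $N$-electron ground state. We shall recover (14) with a better constant. Write $\mathcal H=\lambda G\ge0$, and let $G^{-1}$ be the inverse on the complement of $\Omega$, extended by zero.

The first consequence of (14) is that the number $n$ of electrons in any ball of fixed radius obeys

$$n^2\lesssim1+\mathcal H.\tag{15}$$

Take smooth functions with $\chi_z^2+\tilde\chi_z^2=1$, where $\chi_z$ equals one on the unit ball about $z$ and vanishes outside the ball of radius two. The isometry $f\mapsto\chi_zf\oplus\tilde\chi_zf$ lifts to Fock space and divides the electrons into an inner and an outer system [17]. It changes the kinetic energy by at most $Cn_z'$, where $n_z'$ counts electrons in the larger ball. Since $v\ge0$, we may drop all interactions involving inner electrons. The outer system has $\mathcal H\ge0$.

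There are at most $C(1+t)$ states per unit area with $k\le t$. So $j$ inner fermions have kinetic energy at least $\sup_{t\ge0}t[j-C(1+t)]\ge cj^2-C'j$. With $n_z=\widehat{\chi_z^2}$, these facts give $\mathcal H\ge cn_z^2-Cn_z'$. The finite number $M=\sup_z\|n_z(1+\mathcal H)^{-1/2}\|$ thus satisfies $cM^2\le1+CM$, which proves (15).

The second consequence is that high Landau levels are almost empty in low-energy states:

$$\|a_\alpha\psi\|\lesssim\Lambda_\alpha\kappa_\alpha^{-s}\,\|(1+\mathcal H)^{2s+1}\psi\|.\tag{16}$$

Let $\Psi(x)=a(x)\psi$, and let $\varphi(x)$ be the second quantization of $v(x,\cdot)$. Then

$$(k+\mathcal H+2)\chi_z\Psi=\chi_z\,a(\cdot)(\mathcal H+2+\lambda\mu)\psi-\lambda\varphi\chi_z\Psi+[k,\chi_z]\Psi .$$

Here $k$ acts on $x$ and commutes with $\mathcal H$. Thus $k+\mathcal H+2$ dominates both $1+k$ and $(1+k)^{1/2}(1+\mathcal H)^{1/2}$. By (15), all $x$-derivatives of $(1+\mathcal H)^{-1/2}\varphi(x)$ are bounded. For $T_s(\psi)=\sup_z\|(1+k)^{s/2}\chi_z\Psi\|$ it follows that

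$$T_{s+1}(\psi)\lesssim T_s(\mathcal H\psi)+T_s(\psi).$$

Starting from (15), induction gives $T_s(\psi)\lesssim\|(1+\mathcal H)^{s+1}\psi\|$. Finally $a_\alpha\psi=\kappa_\alpha^{-s}\langle e_\alpha,(1+k)^s\Psi\rangle$, and the Schwarz inequality with weight $\langle d\rangle^2$ gives (16).

Now consider a product of $m$ second-quantized probes. Normal order it, expanding each probe in the basis at its own center. Annihilators anticommute and have norm one, so

$$\|a_{\alpha_1}\cdots a_{\alpha_m}\psi\|\le\prod_i\|a_{\alpha_i}\psi\|^{1/m}.$$

By (4) and (16) all the mode sums converge for large $s$. In particular $\|\hat b_1\cdots\hat b_m\Omega\|\lesssim1$.

This controls the energy of local excitations. For number-conserving $A\in\mathcal A_r$, write $\mathcal H^sA\Omega$ as an $s$-fold commutator acting on $\Omega$, and use $[V,\cdot\,]=\frac12\int\{\rho_z,[\rho_z,\cdot\,]\}\,dz$. Each resulting term contains one iterated commutator of $A$ and at most $s$ probes, of total order at most $s$. Move the probes to the right. Each integration variable is either confined near an earlier probe or controlled by (7) with $q=2$. At most $2s$ applications of (7) occur, so

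$$\|\mathcal H^sA\Omega\|\lesssim r^{Cs}\|A\|.\tag{17}$$

The same expansion bounds the error made by the cutoff. For $q\ge1$,

$$\|(\rho_z^2-\rho_z'^2)\psi\|\lesssim\ell_z^{-q}\,\|(1+\mathcal H)^{Cq}\psi\|.\tag{18}$$

Terms that annihilate a mode with $\kappa_\alpha>\ell_z^{1/2}$ are this small by (16). For the other modes, $\|(1+k)^pu_z^ie_\alpha\|\lesssim\ell_z^{p/2}$ for $i=1,2$, so $(u_z^i-u_z'^{\,i})e_\alpha=O(\ell_z^{-\infty})$. The sums converge by (4), since $\|u_z'e_\alpha\|\le\|u_ze_\alpha\|$.

We now compare the true dynamics with the cutoff dynamics, in the spirit of truncations used for lattice bosons [18]. Let $G'$ be $G$ with $\rho_z$ replaced by $\rho_z'$ in (1), taking $\ell_z=D_z^\delta$. Let $A\in\mathcal A_r$ conserve number, with $\|A\|\le1$ and $r=D^\theta$. Duhamel's formula gives

$$\|(e^{itG'}-e^{itG})\psi\|\le|t|\sup_s\|(G-G')e^{isG}\psi\|.$$

The true evolution conserves the moments of $\mathcal H$. By (17) and (18), for $\psi=\Omega$, $A\Omega$ or $A^\dagger\Omega$ the right side is $\lesssim|t|D^{2-\delta q}r^{Cq}$. For a sufficiently small absolute $\theta\le\delta$, this is $O(D^{-\infty})$ when $|t|\le D^\delta$.

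Put $R=D^4=r^{4/\theta}$. By (10), $e^{itG'}Ae^{-itG'}$ is within $O(R^{-\infty})$ of a number-conserving contraction $A_t\in\mathcal A_R$. Up to such errors, $A_t\Omega=e^{itG}A\Omega$ and $A_t^\dagger\Omega=e^{itG}A^\dagger\Omega$.

For $j=0,1$ choose a smooth function of energy that equals $E^{-j}$ on $[\gamma/2,D/\lambda]$, vanishes outside $[\gamma/4,2D/\lambda]$, and has bounded derivatives. Its Fourier transform is $\lesssim(D/\lambda)(1+|t|)^{-q}$. Integrate $A_t$ against this transform over $|t|\le D^\delta$, and use (17) for energies above $D/\lambda$. The result is an operator $B_j\in\mathcal A_R$ with $\|B_j\|\lesssim R/\lambda$ and

$$\|B_j\Omega-G^{-j}(A-\langle A\rangle)\Omega\|+\|B_j^\dagger\Omega\|=\lambda^{-1}O(R^{-\infty}),\tag{19}$$

where expectations are now taken in $\Omega$. An even contraction $O$ on the modes outside $\mathcal A_R$ commutes with $B_0$. As in Ref. [19], this gives clustering:

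$$|\langle OA\rangle-\langle O\rangle\langle A\rangle|\le\epsilon_R,\qquad\epsilon_R=\lambda^{-1}O(R^{-\infty}).\tag{20}$$

The operators in (19) are too large in norm to generate a useful flow, and the next step repairs this. If $\langle A\rangle=0$, there is an anti-Hermitian number-conserving $X\in\mathcal A_R$ with

$$\|X\|\le\|A\Omega\|,\qquad\|X\Omega-A\Omega\|\le(6\epsilon_R)^{1/2}.\tag{21}$$

We use Uhlmann's theorem with the Powers–Størmer inequality [20]. If two vectors have reduced states within $\epsilon$ in trace norm, then a unitary on the traced-out factor brings them within $\sqrt\epsilon$. Uhlmann's theorem has been combined with clustering for spin chains in Ref. [21].

Let $t=\|A\Omega\|\in(0,1]$ and $\zeta=A\Omega/t$; the case $t=0$ is trivial. Adjoin a qubit and consider the vectors $|0\rangle\Omega+|1\rangle\zeta$ and $|0\rangle\zeta-|1\rangle\Omega$. Trace out the modes of $\mathcal A_R$. The reduced states commute with the outer particle number, so even operators suffice to test them. By (20), applied to $A$ and $A^\dagger A$, they differ by at most $6\epsilon_R/t^2$. Some unitary $w\in\mathcal A_R$ therefore satisfies

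$$\|w\Omega-\zeta\|^2+\|w^\dagger\Omega+\zeta\|^2\le6\epsilon_R/t^2 .$$

Averaging $t(w-w^\dagger)/2$ over conjugation by $e^{i\vartheta\mathcal N}$ gives (21).

We apply this to the change of the ground state with $\lambda$. Write $k=\bar\partial^\dagger\bar\partial$, where the first-order operator $\bar\partial$ annihilates the LLL. Then $K=\int\hat b_z\,dz$ with $b_z=\bar\partial^\dagger u_z\bar\partial/\!\int u_z$, a probe that connects only excited modes. With a suitable choice of phase,

$$\partial_\lambda\Omega=\int\xi_z\,dz,\qquad\xi_z=\lambda^{-2}\sum_{\alpha,\beta}(b_z)_{\alpha\beta}\,G^{-1}a_\alpha^\dagger a_\beta\Omega .\tag{22}$$

For an excited mode,

$$(G+\varepsilon_n/\lambda-\mu)\,a_\alpha=a_\alpha G+v(0)a_\alpha-\int a(u_ye_\alpha)\rho_y\,dy .$$

The factor on the left is at least $1/2\lambda$, and $\int\|u_ye_\alpha\|dy\lesssim\Lambda_\alpha$. So (15) gives $\|a_\alpha\psi\|\lesssim\lambda\Lambda_\alpha\|(1+G)\psi\|$. Hence $\|G^{-1}a_\alpha^\dagger\|\lesssim\lambda\Lambda_\alpha$, and interpolation with (16) gives $\|a_\beta\Omega\|\lesssim\lambda^{1-\eta}\Lambda_\beta\kappa_\beta^{-s}$. By (4),

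$$\|\xi_z\|\lesssim\lambda^{-\eta}\quad\text{for every }\eta>0.$$

Moreover, truncating the sum in (22) and using (19) gives, for every large $R$, an operator $B^{(R)}\in\mathcal A_R$ with $\|B^{(R)}\|\lesssim\lambda^{-3}R^C$ and $\|\xi_z-B^{(R)}\Omega\|=\lambda^{-3}O(R^{-\infty})$.

Fix a large constant $R_0$, and set $R_j=R_{j-1}^{4/\theta}$ and $\xi^{(0)}=\xi_z$. Define $\xi^{(j)}=\xi^{(j-1)}-X_j\Omega$, where $X_j$ minimizes $\|\xi^{(j)}\|$ among anti-Hermitian number-conserving elements of $\mathcal A_{R_j}$ with $\langle X_j\rangle=0$ and $\|X_j\|\le2\|\xi^{(j-1)}\|$. Taking the minimizer of least Hilbert–Schmidt norm makes the choice measurable in $z$ and $\lambda$.

The remainders are orthogonal to $\Omega$, and their norms do not increase. Apply (21) to $B^{(R_{j-1})}-\sum_{i<j}X_i$, centered and normalized. Rescaling the result and subtracting its expectation gives an admissible competitor for $X_j$, so $\|\xi^{(j)}\|=\lambda^{-4}O(R_j^{-\infty})$. Since $\theta$ is fixed, it follows that

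$$\|X_j\|\lesssim\min\{\lambda^{-\eta},\lambda^{-4}R_j^{-q}\}$$

for all $\eta$ and $q$. By interpolation, $S_z=\sum_jX_j$ is local of size $\lambda^{-\eta}$ for every $\eta>0$, and $S_z\Omega=\xi_z$.

A unique ground state is rotation invariant, so we may average $S=\int S_z\,dz$ over rotations. Solve $\partial_\lambda U=SU$ with $U=1$ at $\lambda=0$, which is possible because $\lambda^{-\eta}$ is integrable. At fixed $Q$ the operator $V$ is bounded on our sectors, so $\Omega\to\Omega_0$ as $\lambda\to0$. Thus $\Omega=U\Omega_0$, where $U$ conserves particle number and angular momentum and obeys (8) with size $\lambda^{1-\eta}$.

It remains to transform $G$. Take $\eta<\frac12$. The kinetic term is

$$U^\dagger KU=K+\int_0^\lambda U^\dagger[K,S]U\,d\lambda' .$$

Since $\mathbb E[K,S_z]=0$, Eqs. (7) and (8) give $U^\dagger KU/\lambda=K/\lambda+X'$. Here $X'$ has size $\lambda^{-\eta}$ and $\mathbb EX'$ has size $\lambda^{1-2\eta}$.

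For the interaction, write $\rho_z=\rho_z^++m_z^0$, where $m_z^0$ is local by (4). Then $U^\dagger\rho_zU=\rho_z^++m_z$, with $m_z-m_z^0$ of size $\lambda^{1-\eta}$. With sums over excited modes,

$$\{\rho_z^+,m_z\}=2\sum(u_z)_{\alpha\beta}\,a_\alpha^\dagger m_za_\beta+\Big(\sum(u_z)_{\alpha\beta}\,a_\alpha^\dagger[a_\beta,m_z]+\text{h.c.}\Big).$$

Since $u_z\ge0$, the first term is at least $-2\|m_z\|\rho_z^+$. The second is local of size one and is annihilated by $\mathbb E$. Also $(\rho_z^+)^2\ge0$, and $V_0=\frac12\int\mathbb E\big[(m_z^0)^2\big]dz-\frac12v(0)\mathcal N_0$. Collecting terms gives

$$U^\dagger GU=G_0+K/\lambda+Z+X+\text{const}.$$

The operator $Z$ contains the squares $(\rho_z^+)^2$, the first term above, and a multiple of $\mathcal N_+$. It satisfies $Z\ge-C\mathcal N_+$ and annihilates all LLL states. The interaction $X$ contains the rest. It has size $\lambda^{-\eta}$, and $\mathbb EX$ has size $\lambda^{1-2\eta}$.

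Because $U^\dagger GU\Omega_0=0$, the vector $\Omega_0$ is an eigenvector of $X$, and the constant cancels its eigenvalue. Apply (12) with $\omega=c/\lambda$, and rename $2\eta$ as $\eta$. For $\lambda\le\lambda_0$, with $\lambda_0$ independent of $Q$,

$$\begin{aligned}U^\dagger GU&\ge(1-C\lambda^{1-\eta})\,G_0+\mathcal N_+/2\lambda,\\ \langle\psi|U^\dagger GU|\psi\rangle&\le(1+C\lambda^{1-\eta})\langle\psi|G_0|\psi\rangle\quad\text{if }\mathcal N_+\psi=0.\end{aligned}\tag{23}$$

For small $\lambda_0$, the first line implies (14) with $3\gamma/4$ in place of $\gamma/2$. At fixed $Q$, (14) holds for sufficiently small $\lambda$, and the eigenvalues are continuous in $\lambda$. It therefore cannot first fail anywhere in $(0,\lambda_0]$, and (23) holds on that whole interval. The min–max principle at fixed $N$ and $L$ gives (5). Adding (14) in the sectors $N\pm1$ gives the charge gap. This proves Theorem 1.

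For Theorem 2 we import two results. Let $H_1$ be the sum over pairs of the LLL projectors onto relative angular momentum one, with $Q=3(N-1)$ and $N$ large.

First, the Laughlin state $\Omega_L$ is the unique $N$-electron ground state of $H_1$, with gap at least $1/25$ (Ref. [7], Corollary 1.2).

Second, for a small fixed $\mu_1>0$, the operator $G_L=H_1+\mu_1(N-\mathcal N_0)$ dominates a fixed positive multiple of $H_1+|N-\mathcal N_0|$ on the LLL Fock space. Furthermore $\pm\sum_xA_x\le CG_L$, with $C$ independent of $N$, for every bounded-density sum of uniformly localized, number-conserving Hermitian terms with $A_x\Omega_L=0$. This is the relative-bound proposition of Ref. [8], summarized in its Sec. 1.3.

Localization in Ref. [8] refers to a frame of rapidly decaying LLL orbitals. By (2) and (3), the commutators of our local operators with the frame operators decay faster than any power of distance, so they are localized in that sense. Integrating over unit cells produces a bounded-density sum. Thus $H_1$ satisfies (S).

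To pass from $H_1$ to $V_0$, expand the projected field in the LLL orbitals $e_m$ centered at $z$, with occupations $n_m$. Only $e_0$ is nonzero at $z$, and $|e_0(z)|^2=(Q+1)/2\pi Q$. Axial symmetry and Schur's lemma give, respectively,

$$V_0=\frac{Q+1}{4\pi Q}\int dz\sum_{m\ge1}w_m\,n_0n_m,\qquad H_1=\frac{2Q-1}{2\pi Q}\int dz\,n_0n_1,$$

where $w_m=\int v(z,y)|e_m(y)|^2dy$. Hence $V_0=J(H_1+W)$, where $W$ contains the terms with $m\ge2$ and $J=(Q+1)w_1/(4Q-2)$ has a positive limit as $Q\to\infty$.

At polar angle $\vartheta$, the ratio $|e_m/e_1|^2$ is proportional to $\tan^{2m-2}(\vartheta/2)$. Let $d_0\le\frac18$. Comparing this ratio on the support of $v$ with its values at distances between $\frac12$ and $1$ gives

$$w_m/w_1\le C(4d_0)^{2m-2}\beta_m,\qquad\beta_m=\|1_ze_m\|^2\le1.\tag{24}$$

So $W$ has size $d_0^2$ and $V_1=J(1+O(d_0^2))$, with absolute constants. For $\ell_z=1$ we also have $|\langle e_m,f\rangle|\le\beta_m^{-1/2}\|g_z^\dagger f\|$ and $\Gamma(B;e_m)\le\beta_m^{-1/2}\Gamma_z(B)$. By (24), $H_1+sW$ satisfies (9) with absolute constants for $0\le s\le1$.

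Let $G^{(s)}$ be $G_L+sW$ minus its lowest $N$-electron eigenvalue. As long as it retains half the gap guaranteed for $G_L$, we can form $I$ with its dynamics. By (13), its ground state is transported by $-iI(W)$, an interaction of size $d_0^2$ [11]. Call the resulting unitary $U_s$.

By (8), $U_s^\dagger G^{(s)}U_s-G_L$ is, up to a constant, an interaction of size $d_0^2$, and it annihilates $\Omega_L$. Regrouping it as above and using (S) for $H_1$ gives

$$U_s^\dagger G^{(s)}U_s\ge(1-Cd_0^2)\,G_L .$$

For small $d_0$, continuity carries this inequality to $s=1$. Conjugating by $U_1$ then transfers both parts of (S) to $G_0=JG^{(1)}$. The projected gap is at least $(1-Cd_0^2)V_1/25$, and (5) gives the bound $V_1/30$ for small $d_*$ and $\lambda_0$. This proves Theorem 2.

These results have definite limits. The potential is smooth and of finite range, so the Coulomb interaction of Ref. [1], with or without thickness corrections, is not included. We have not evaluated $\lambda_0$ or $C$, and we make no claim for the values $\lambda\simeq1$ to $5$ found in GaAs. Theorem 1 does not use Refs. [7,8] and applies at any filling where (S) holds, but we have not verified (S) at $\nu=1/5$. Theorem 2 does rely on those two preprints.

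In summary, weak Landau level mixing cannot close a stable projected gap in this class of models, however large the system. The extensive shift in the energy of the bulk cancels from all low-lying excitation energies, leaving a relative correction of at most $C\lambda^{1-\eta}$. For short-range repulsion at $\nu=1/3$, the unprojected Hamiltonian has uniform neutral and charge gaps, and its ground state $UU_1\Omega_L$ is a quasi-local unitary image of Laughlin's wave function.

---

[1] V. Melik-Alaverdian and N. E. Bonesteel, Phys. Rev. B **52**, R17032 (1995), cond-mat/9508060.

[2] D. Yoshioka, J. Phys. Soc. Jpn. **55**, 885 (1986).

[3] V. Melik-Alaverdian, N. E. Bonesteel, and G. Ortiz, Phys. Rev. Lett. **79**, 5286 (1997); T. Zhao *et al.*, arXiv:2205.15962.

[4] G. Murthy and R. Shankar, cond-mat/0201082; I. Sodemann and A. H. MacDonald, arXiv:1302.3896.

[5] N. Morales-Durán, J. Shi, C. Voinea, P. Potasz, and J. Cano, arXiv:2604.16847.

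[6] R. Seiringer and J. Yngvason, arXiv:2001.07144. The short-range expansion is due to S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[7] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (24 September 2026), github.com/openai/math.

[8] OpenAI, *Uniform Stability of the Spherical Laughlin Gap*, preprint (5 October 2026), github.com/openai/math.

[9] Q. Gao, arXiv:2610.12700; M. G. Scheer and E. Khalaf, arXiv:2610.18854; Y. Liu and Z. Zhu, arXiv:2611.17871; M. Lemm, B. Nachtergaele, S. Schraven, S. Warzel, and A. Young, arXiv:2612.19449.

[10] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

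[12] M. Gebert, B. Nachtergaele, J. Reschke, and R. Sims, Ann. Henri Poincaré **21**, 3609 (2020); S. Bachmann and G. De Nittis, arXiv:2406.15670.

[13] M. Lemm, H. Lu, and H. P. Singh, arXiv:2611.11655.

[14] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix D; A. Kapustin and N. Sopenko, J. Math. Phys. **63**, 091903 (2022).

[17] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[18] T. Kuwahara and K. Saito, Phys. Rev. Lett. **127**, 070403 (2021).

[19] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[20] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

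[21] A. M. Dalzell and F. G. S. L. Brandão, arXiv:1903.10241.
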